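\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Until}{\mathbin{\mathcal{U}}}
\newcommand{\UntilP}{\mathbin{\mathcal{U}^{+}}}
\newcommand{\Release}{\mathbin{\mathcal{R}}}
\newcommand{\ReleaseP}{\mathbin{\mathcal{R}^{+}}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\Wnext}{{\bullet}}
\newcommand{\DP}{\Diamond^{+}}
\newcommand{\BP}{\Box^{+}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Lmon}{\mathcal{L}_{\mathrm{mon}}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\Fmf}{\mathfrak{F}}
\newcommand{\Gmf}{\mathfrak{G}}
\newcommand{\Imf}{\mathfrak{I}}
\newcommand{\Mmf}{\mathfrak{M}}
\newcommand{\ftoi}{f \Rightarrow i}
\newcommand{\itof}{i \Rightarrow f}
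\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}

\title{Finite and Infinite Traces in First-order Temporal Logic\\
\large Maximal Fragments, Counterexamples, and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporal specifications are read over finite traces in planning and process modelling, and over infinite traces in the verification of reactive systems. Artale, Mazzullo and Ozaki gave sufficient syntactic conditions for equivalences of first-order temporal formulas to carry over from one reading to the other. In this paper, we give necessary and sufficient conditions. For every set of quantifiers and standard future temporal operators, we determine whether the fragment it generates preserves equivalences in each direction, both with and without the monodicity restriction. The classification refutes a conjecture of these authors. It also yields two new maximal fragments on which the two notions of equivalence coincide: the one generated by the universal quantifier and reflexive \emph{eventually}, and its dual. Moreover, we solve their open problem on temporal $\ALC$ with global concept inclusions. Satisfiability on finite traces is \ExpSpace-complete as soon as one strict temporal operator is available, and \ExpTime-complete otherwise.
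\end{abstract}

\section{Introduction}
\label{sec:intro}

Linear temporal logic serves as a specification language in program verification~\cite{Pnu77}, as well as in planning and process modelling~\cite{DV13,DDM14}. Its first-order extensions are used in knowledge representation, notably in the form of \emph{temporal description logics}~\cite{GKWZ03,LWZ08}. These usually belong to the \emph{monodic} fragment~\cite{HWZ00}, where a subformula starting with a temporal operator has at most one free variable.

Depending on the application, time is modelled by the natural numbers or by a finite initial segment of them. A rewriting of a specification that is sound for one choice can be unsound for the other. For instance, with $\DP$ meaning \emph{now or later}, the formula
\begin{equation}
\label{eq:ex1}
\forall x\, \DP \mathit{Closed}(x)
\end{equation}
says that each ticket is closed at some time. On finite traces it implies
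\begin{equation}
\label{eq:ex2}
\DP \forall x\, \mathit{Closed}(x) \ \lor\ \DP \exists x \big(\mathit{Closed}(x) \land \DP \lnot \mathit{Closed}(x)\big),
\end{equation}
that is, all tickets are closed at once, or some ticket is reopened. On an infinite trace, infinitely many tickets can be closed one after another, and the implication fails.

Artale, Mazzullo and Ozaki~\cite{AMO22} investigated when such discrepancies are impossible. Write $\Lang(O)$ for the formulas in negation normal form whose quantifiers and temporal operators belong to $O$. Say that a fragment \emph{has $\ftoi$} if its formulas that are equivalent on finite traces are equivalent on infinite ones, and that it \emph{has $\itof$} if the converse holds. Let $\Until$, $\Release$ be strict \emph{until} and \emph{release}, and $\UntilP$, $\ReleaseP$ their reflexive versions. The main theorem on equivalences in~\cite[Section~4.2.2]{AMO22} states that:
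\begin{enumerate}
\item $\Lang(\exists,\UntilP)$ and $\Lang(\forall,\ReleaseP)$ have both properties;
\item $\Lang(\exists,\forall,\UntilP)$ and $\Lang(\exists,\forall,\ReleaseP)$ have $\itof$;
\item $\Lang(\exists,\Until)$ and $\Lang(\forall,\Release)$ have $\ftoi$.
\end{enumerate}
Its authors conjecture that the fragments in Point~2 also have $\ftoi$, and they ask for conditions that are necessary as well as sufficient. They also prove that satisfiability in temporal $\ALC$ is \ExpSpace-complete on finite traces, leaving open the case in which all concept inclusions (CIs) are global.

This paper answers these questions. After discussing related work in Section~\ref{sec:relwork} and fixing notation in Section~\ref{sec:prelim}, we obtain the following results.

In Section~\ref{sec:dist}, we classify the fragments $\Lang(O)$, for all sets $O$ drawn from the two quantifiers and the ten usual future temporal operators. There is one maximal set with $\itof$, there are five with $\ftoi$, and there are five with both properties. The conjecture is false, as Formulas~\eqref{eq:ex1} and~\eqref{eq:ex2} already indicate, and it stays false for $\Lang(\forall,\UntilP)$. On the other hand, we prove that it holds for $\Lang(\forall,\DP)$, with any number of variables and predicates of any arity. This is the main step. It requires a new model construction, because an infinite model of Formula~\eqref{eq:ex1} need not have a finite prefix that satisfies it. We also classify the monodic fragments, for which strict \emph{eventually} can be admitted alongside $\forall$.

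In Section~\ref{sec:dl}, we show that the \ExpSpace{} lower bound for temporal $\ALC$ on finite traces holds already with global CIs, one role name, one assertion, and any one strict temporal operator. In contrast, the problem with global CIs is known to be in \ExpTime{} on infinite traces, and on traces whose length is bounded in the input. We prove that it is in \ExpTime{} on finite traces if all temporal operators are reflexive. Section~\ref{sec:conc} lists some remaining questions.

\section{Related Work}
\label{sec:relwork}

The relation between the two semantics was first studied for propositional formulas. Bauer and Haslum~\cite{BH10} extend a finite trace by repeating its last state, and De Giacomo, De Masellis and Montali~\cite{DDM14} introduce insensitivity to infiniteness. Cimatti et al.~\cite{CGGMT22} characterise the safety and co-safety fragments over finite and infinite words. More recently, ten Cate et al.~\cite[Theorem~2.6]{CFOS26} identify propositional fragments for which equivalence on finite words coincides with equivalence on ordinal words. None of these settings involves quantification over objects, which is the source of the difficulty here.

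First-order temporal logic over finite time goes back at least to Cerrito, Cialdea Mayer and Praud~\cite{CCP99}. The closest work to ours is~\cite{AMO22}, which extends~\cite{AMO19}; we know of no stronger results on the transfer of first-order equivalences. Peyras, Brunel and Chemouil~\cite{PBC19} exhibit fragments whose satisfiable formulas have models with a bounded domain. Their concern is the number of objects, whereas ours is the number of instants. Our constructions let an object imitate different objects at different times. In the monodic case, this is akin to the splicing of runs in the quasimodel method~\cite{HWZ00,GKWZ03}.

As for temporal description logics, $\ALC$ with global CIs is \ExpTime-complete on infinite traces (see~\cite{LWZ08} and~\cite[Section~5.4]{AMO22}), and also on traces with at most $k$ instants, with $k$ given in binary~\cite{AMO22}. With non-rigid nominals and constant domains, reasoning under global CIs becomes undecidable, on finite traces too~\cite{AKMW24}. Our lower bound adapts the idea behind the \textsc{PSpace}-hardness of emptiness for alternating automata over a one-letter alphabet~\cite{Hol95,JS07}, where a computation is checked backwards and the length of the word synchronises the branches. Our upper bound uses type elimination, as in~\cite{LWZ08,AMO22}.

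\section{First-order Temporal Logics}
\label{sec:prelim}

We work in the setting of~\cite{AMO22}, presented so that the operators can be selected independently.

\subsection{Syntax}

The alphabet has variables, constants, and predicates of all arities, including $0$. There is no equality and there are no function symbols. A \emph{literal} is an atom or a negated atom. We consider the following twelve \emph{operators}, listed in dual pairs:
\begin{itemize}
\item the \emph{quantifiers} $(\exists,\forall)$;
\item the \emph{reflexive} temporal operators $(\DP,\BP)$ and $(\UntilP,\ReleaseP)$;
\item the \emph{strict} temporal operators $(\Next,\Wnext)$, $(\Diamond,\Box)$ and $(\Until,\Release)$.
\end{itemize}
Given a set $O$ of operators, $O^{d}$ is the set of their duals. The fragment $\Lang(O)$ consists of the formulas built from literals, $\top$ and $\bot$ by $\land$, $\lor$ and the operators in $O$. Its monodic formulas form the fragment $\Lmon(O)$. We put $\mathsf{E} = \{\DP,\Diamond,\UntilP,\Until\}$.

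\subsection{Semantics}

A \emph{trace} $\Mmf = (\Delta,(\mathcal{M}_t)_{t \in \mathfrak{T}})$ is a sequence of first-order structures that share the non-empty domain $\Delta$ and the interpretation of constants. It is \emph{finite} if $\mathfrak{T} = [0,l]$ for some $l \in \mathbb{N}$, and \emph{infinite} if $\mathfrak{T} = \mathbb{N}$. We write $\Mmf,t \models \varphi[\bar c]$ if $\varphi$ holds at instant $t$ when its free variables take the values $\bar c$. Atoms are evaluated in $\mathcal{M}_t$, quantifiers range over $\Delta$, and
\[
\Mmf,t \models (\varphi \Until \psi)[\bar c]
\]
holds iff there is $s \in \mathfrak{T}$ with $s > t$, $\Mmf,s \models \psi[\bar c]$, and $\Mmf,u \models \varphi[\bar c]$ for all $u \in (t,s)$. The other temporal operators are interpreted by
\begin{equation}
\label{eq:defs}
\begin{gathered}
\Next\varphi \equiv \bot \Until \varphi, \qquad
\Diamond\varphi \equiv \top \Until \varphi, \qquad
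\varphi \UntilP \psi \equiv \psi \lor (\varphi \land (\varphi \Until \psi)), \\
\DP\varphi \equiv \varphi \lor \Diamond\varphi \equiv \top \UntilP \varphi,
\end{gathered}
\end{equation}
and by duality; for example, $\Wnext\varphi \equiv \lnot\Next\lnot\varphi$. Each operator in $\mathsf{E}$ thus defines $\DP$, and each operator in $\mathsf{E}^{d}$ defines $\BP$.

A formula is \emph{satisfied} in a trace if it holds at instant $0$ under some assignment. We write $\varphi \equiv_f \psi$ (respectively, $\varphi \equiv_i \psi$) if the two formulas agree at instant $0$ of every finite (respectively, infinite) trace, under every assignment. The \emph{frozen extension} $\Fmf^{\omega}$ of a finite trace $\Fmf$ continues $\Fmf$ with infinitely many copies of its last structure.

Pushing negation inwards turns the negation of an $\Lang(O)$ formula into an $\Lang(O^{d})$ formula. This keeps the variables and the predicates, and it preserves monodicity. Hence each of $\ftoi$ and $\itof$ holds for $\Lang(O)$ iff it holds for $\Lang(O^{d})$, and likewise for $\Lmon(O)$.

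\section{Finite vs. Infinite Traces}
\label{sec:dist}

We state the classification in Section~\ref{sec:class}. Its positive cases are established in Section~\ref{sec:pos} and its negative cases in Section~\ref{sec:neg}.

\subsection{Preserving Formula Equivalences: A Complete Classification}
\label{sec:class}

The following is our main result. Table~\ref{tab:main} displays the cases on which it depends.

\begin{theorem}
\label{thm:main}
For every set $O$ of operators, the following hold.
\begin{enumerate}
\item $\Lang(O)$ has $\itof$ iff $O$ contains no strict operator. The same is true of $\Lmon(O)$.
\item $\Lang(O)$ has $\ftoi$ iff $O$ or $O^{d}$ is included in one of
\[
\{\exists,\Next\} \cup \mathsf{E}, \qquad \{\exists,\forall,\Next,\Wnext\}, \qquad \{\forall,\DP\}.
\]
\item $\Lmon(O)$ has $\ftoi$ iff $O$ or $O^{d}$ is included in one of
\[
\{\exists,\Next\} \cup \mathsf{E}, \qquad \{\exists,\forall,\Next,\Wnext\}, \qquad \{\forall,\DP,\Diamond\}.
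\]
\end{enumerate}
Every failure is witnessed by constant-free sentences with predicates of arity at most one. One variable suffices in Points~1 and~3, and two suffice in Point~2.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The critical fragments, up to duality.}
\label{tab:main}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|l|}
\hline
Operators & $\itof$ & $\ftoi$ & $\ftoi$, monodic & Reference for $\ftoi$ \\
\hline
$\exists,\Until$ & no & yes & yes & \cite{AMO22} \\
$\exists,\forall,\Next,\Wnext$ & no & yes & yes & Proof of Theorem~\ref{thm:main} \\
$\forall,\DP$ & yes & yes & yes & Lemma~\ref{lem:reflexive} \\
$\forall,\Diamond$ & no & no & yes & Lemmas~\ref{lem:monodic} and~\ref{lem:negative} \\
$\forall,\exists,\DP$ & yes & no & no & Lemma~\ref{lem:negative} \\
$\forall,\UntilP$ & yes & no & no & Lemma~\ref{lem:negative} \\
$\forall,\Next,\DP$ & no & no & no & Lemma~\ref{lem:negative} \\
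$\DP,\BP$ & yes & no & no & Proof of Theorem~\ref{thm:main} \\
$\DP,\Wnext$ & no & no & no & Proof of Theorem~\ref{thm:main} \\
\hline
\end{tabular}
\end{table}

Combining the two directions gives the fragments on which the semantics agree.

\begin{corollary}
\label{cor:both}
The relations $\equiv_f$ and $\equiv_i$ coincide on $\Lang(O)$ iff they coincide on $\Lmon(O)$, iff $O$ or $O^{d}$ is included in one of $\{\exists,\DP,\UntilP\}$, $\{\exists,\forall\}$ and $\{\forall,\DP\}$. In particular, they differ on $\Lang(\exists,\forall,\UntilP)$ and on $\Lang(\exists,\forall,\ReleaseP)$, contrary to the conjecture in~\cite{AMO22}.
\end{corollary}

We use two results of Artale, Mazzullo and Ozaki.

\begin{proposition}[{\cite[Sections~4.2.2 and~4.2.3]{AMO22}}]
\label{prop:known}
\leavevmode
\begin{enumerate}
\item $\Lang(\exists,\Until)$ has $\ftoi$.
\item For every $\varphi \in \Lang(\exists,\forall,\UntilP,\ReleaseP)$, finite trace $\Fmf$ and tuple $\bar c$, we have $\Fmf,0 \models \varphi[\bar c]$ iff $\Fmf^{\omega},0 \models \varphi[\bar c]$.
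\end{enumerate}
\end{proposition}

It is convenient to restate $\ftoi$ in terms of satisfiability. A \emph{separating pair for $O$} consists of formulas $\varphi \in \Lang(O)$ and $\chi \in \Lang(O^{d})$ such that $\varphi \land \chi$ is satisfied in some infinite trace but in no finite one.

\begin{lemma}
\label{lem:pairs}
$\Lang(O)$ has $\ftoi$ iff there is no separating pair for $O$. Likewise, $\Lmon(O)$ has $\ftoi$ iff there is no such pair of monodic formulas.
\end{lemma}
\begin{proof}
Suppose that $\varphi \equiv_f \psi$ and $\varphi \not\equiv_i \psi$. Up to exchanging the formulas, $\varphi \land \lnot\psi$ is satisfied in an infinite trace. Then $\varphi$ and the negation normal form of $\lnot\psi$ are a separating pair. Conversely, let $(\varphi,\chi)$ be a separating pair, and let $\psi$ be the negation normal form of $\lnot\chi$. Then $\varphi \equiv_f \varphi \land \psi$ and $\varphi \not\equiv_i \varphi \land \psi$.
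\end{proof}

\subsection{From Infinite to Finite Traces by Relabelling}
\label{sec:pos}

Throughout this subsection, let $\varphi \in \Lang(\forall,\DP,\Diamond)$ and $\chi \in \Lang(\exists,\BP,\Box)$, and let $\Imf = (\Delta,(\mathcal{I}_t)_{t \in \mathbb{N}})$ be an infinite trace satisfying $\varphi \land \chi$. We look for a finite trace satisfying $\varphi \land \chi$.

The obstacle is a circular dependency. Every instant that we keep may need new objects as witnesses for $\chi$, and every new object may need later instants to fulfil the eventualities in $\varphi$. We exploit the fact that $\chi$ says nothing about a witness before the instant at which it is chosen. Until then, the witness can imitate other objects and so fulfil its eventualities early.

Replacing free variables by fresh constants, we assume that $\varphi$ and $\chi$ are sentences, and we disregard symbols that do not occur in them. We also assume that $\Delta = \{e_0,e_1,\ldots\}$ is countable, with repetitions allowed. To achieve this, view $\Imf$ as a two-sorted first-order structure and take a countable elementary substructure containing all instants.

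Let $q$ be the quantifier depth of $\chi$, and let $B_{-1}$ be the set of values of the constants. For $t \geq 0$, define finite sets $B_t^0 \subseteq \dots \subseteq B_t^q = B_t$ as follows.
\begin{itemize}
\item $B_t^0 = B_{t-1} \cup \{e_t\}$.
\item $B_t^{j+1}$ extends $B_t^j$ by one element $d$ with $\Imf,t \models \theta[\bar c,d]$, for each subformula $\exists y\,\theta$ of $\chi$ and each tuple $\bar c$ over $B_t^j$ such that $\Imf,t \models (\exists y\,\theta)[\bar c]$.
\end{itemize}
Then $B_0 \subseteq B_1 \subseteq \cdots$ is a chain of finite non-empty sets with union $\Delta$. Below, a map \emph{fixes} a set if it fixes each of its elements.

Let $n \in \mathbb{N}$. Consider a sequence $(t_0,h_0),\ldots,(t_l,h_l)$, where $0 = t_0 \leq \dots \leq t_l \leq n$ and each $h_i \colon B_n \to B_n$ fixes $B_{t_i}$. It determines a finite trace $\Fmf = (B_n,(\mathcal{F}_i)_{i \in [0,l]})$, with constants interpreted as in $\Imf$, and with
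\[
\bar c \in P^{\mathcal{F}_i} \quad\text{iff}\quad h_i(\bar c) \in P^{\mathcal{I}_{t_i}}.
\]
We call $\Fmf$ a \emph{relabelling} of $\Imf$, and call it \emph{strict} if $t_0 < \dots < t_l$. Since $h_i$ fixes the constants and there is no equality, every literal $\lambda$ satisfies
\begin{equation}
\label{eq:literal}
\Fmf,i \models \lambda[\bar c] \quad\text{iff}\quad \Imf,t_i \models \lambda[h_i(\bar c)].
\end{equation}

\begin{lemma}
\label{lem:relabel}
Every strict relabelling of $\Imf$ satisfies $\chi$. If $\chi \in \Lang(\exists,\BP)$, then every relabelling of $\Imf$ satisfies $\chi$.
\end{lemma}
\begin{proof}
Let $\Fmf$ be such a relabelling. We prove the following by induction on subformulas $\psi$ of $\chi$. If $\psi$ has quantifier depth at most $r \leq q$, and $\bar c$ is a tuple over $B_{t_i}^{q-r}$, then $\Imf,t_i \models \psi[\bar c]$ implies $\Fmf,i \models \psi[\bar c]$. For literals, use~\eqref{eq:literal} and $h_i(\bar c) = \bar c$. The cases of $\top$, $\bot$, $\land$ and $\lor$ are immediate.
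\begin{itemize}
\item $\psi = \exists y\,\theta$. There is $d \in B_{t_i}^{q-r+1}$ with $\Imf,t_i \models \theta[\bar c,d]$. Apply the inductive hypothesis to $\theta$ with $r-1$.
\item $\psi = \BP\theta$. For each $j \in [i,l]$ we have $t_j \geq t_i$. Hence $\Imf,t_j \models \theta[\bar c]$, and $\bar c$ is a tuple over $B_{t_j}^{q-r}$. The inductive hypothesis gives $\Fmf,j \models \theta[\bar c]$.
\item $\psi = \Box\theta$. Here $\Fmf$ is strict, so $j > i$ implies $t_j > t_i$, and the same argument applies.
\end{itemize}
The lemma is the case $\psi = \chi$, $r = q$, $i = 0$.
\end{proof}

It remains to find a relabelling that satisfies $\varphi$. When all operators are reflexive, instants may be repeated, and we can use all admissible maps.

\begin{lemma}
\label{lem:reflexive}
Let $\varphi \in \Lang(\forall,\DP)$ and $\chi \in \Lang(\exists,\BP)$. If $\varphi \land \chi$ is satisfied in an infinite trace, then it is satisfied in a finite trace with a finite domain.
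\end{lemma}
\begin{proof}
For $n \in \mathbb{N}$, list all pairs $(t,h)$ such that $t \leq n$ and $h \colon B_n \to B_n$ fixes $B_t$. Order them by non-decreasing $t$, starting with $(0,\mathrm{id})$. Let $\Gmf_n$ be the resulting relabelling. We identify its instants with these pairs.

\begin{claim}
\label{cl:deadline}
For every subformula $\psi$ of $\varphi$ and every $t \in \mathbb{N}$, there is a number $N(\psi,t) \geq t$ with the following property. For all $n \geq N(\psi,t)$, all $h \colon B_n \to B_n$ fixing $B_{N(\psi,t)}$, and all tuples $\bar c$ over $B_n$,
\[
\Imf,t \models \psi[h(\bar c)] \quad\text{implies}\quad \Gmf_n,(t,h) \models \psi[\bar c].
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:deadline}]
We use induction on $\psi$, for all $t$ simultaneously.
\begin{itemize}
\item $\psi$ is a literal, $\top$ or $\bot$. Put $N(\psi,t) = t$ and use~\eqref{eq:literal}.
\item $\psi$ is $\theta_1 \land \theta_2$ or $\theta_1 \lor \theta_2$. Take the maximum of $N(\theta_1,t)$ and $N(\theta_2,t)$.
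\item $\psi = \forall y\,\theta$. Put $N(\psi,t) = N(\theta,t)$. If $\Imf,t \models \psi[h(\bar c)]$, then $\Imf,t \models \theta[h(\bar c),h(d)]$ for all $d \in B_n$. Hence $\Gmf_n,(t,h) \models \theta[\bar c,d]$ for all $d \in B_n$.
\item $\psi = \DP\theta$, with free variables $x_1,\ldots,x_k$. A \emph{pattern} over a finite set $B \subseteq \Delta$ is a set of equations of the forms $x_u = x_v$ and $x_u = b$, with $b \in B$. There are finitely many patterns over $B$. A \emph{witness} for a pattern is a pair $(\bar d,s)$ such that $\bar d \in \Delta^k$ solves its equations, $s > t$, and $\Imf,s \models \theta[\bar d]$.

We define $N_0 \leq N_1 \leq \dots \leq N_{k+1}$, starting from $N_0 = N(\theta,t)$. Given $N_j$, select one witness for each pattern over $B_{N_j}$ that has one. Choose $N_{j+1} \geq N_j$ so large that, for each of the finitely many selected pairs $(\bar d,s)$,
\begin{equation}
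\label{eq:large}
\bar d \text{ is a tuple over } B_{N_{j+1}} \qquad\text{and}\qquad N(\theta,s) \leq N_{j+1}.
\end{equation}
Put $N(\psi,t) = N_{k+1}$.

Let $n$, $h$ and $\bar c = (c_1,\ldots,c_k)$ be as in the claim, with $\Imf,t \models \psi[h(\bar c)]$. If $\Imf,t \models \theta[h(\bar c)]$, the inductive hypothesis gives $\Gmf_n,(t,h) \models \theta[\bar c]$, and we are done. So assume that $\theta[h(\bar c)]$ holds in $\Imf$ at some instant after $t$.

The $k+1$ sets $B_{N_{j+1}} \setminus B_{N_j}$, for $0 \leq j \leq k$, are pairwise disjoint. Hence we can pick $j$ such that
\begin{equation}
\label{eq:gap}
\text{no component of } \bar c \text{ lies in } B_{N_{j+1}} \setminus B_{N_j}.
\end{equation}
Let $\pi$ be the pattern over $B_{N_j}$ consisting of all equations solved by $\bar c$. As $h$ is a function that fixes $B_{N_j}$, the tuple $h(\bar c)$ solves $\pi$ too. Thus $\pi$ has a witness. Let $(\bar d,s)$ be the one selected when defining $N_{j+1}$.

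Define $g$ on $B_n$ by $g(c_u) = d_u$ for $1 \leq u \leq k$, and as the identity elsewhere. It is well defined because $\bar d$ solves $\pi$, and it maps into $B_n$ by~\eqref{eq:large}. Moreover, $g$ fixes $B_{N_{j+1}}$. Indeed, if $c_u \in B_{N_{j+1}}$, then $c_u \in B_{N_j}$ by~\eqref{eq:gap}, so $\pi$ contains the equation $x_u = c_u$, and $d_u = c_u$.

Since $s \leq N(\theta,s) \leq N_{j+1} \leq n$, the pair $(s,g)$ is an instant of $\Gmf_n$ to which the inductive hypothesis applies. From $\Imf,s \models \theta[g(\bar c)]$ we obtain $\Gmf_n,(s,g) \models \theta[\bar c]$. As $s > t$, this instant comes after $(t,h)$. Therefore $\Gmf_n,(t,h) \models \psi[\bar c]$. \qedhere
\end{itemize}
\end{proof}

Take $n = N(\varphi,0)$. By Claim~\ref{cl:deadline}, $\varphi$ holds at the first instant $(0,\mathrm{id})$ of $\Gmf_n$. By Lemma~\ref{lem:relabel}, so does $\chi$.
\end{proof}

If $\chi$ contains $\Box$, we need a strict relabelling, and thus a single map for each instant. Such maps can be found when $\varphi$ is monodic.

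\begin{lemma}
\label{lem:monodic}
Let $\varphi \in \Lmon(\forall,\DP,\Diamond)$ and $\chi \in \Lang(\exists,\BP,\Box)$. If $\varphi \land \chi$ is satisfied in an infinite trace, then it is satisfied in a finite trace with a finite domain.
\end{lemma}
\begin{proof}
By~\eqref{eq:defs}, we may assume that $\DP$ does not occur in $\varphi$. Let $\Theta$ be the set of all $\theta$ such that $\Diamond\theta$ is a subformula of $\varphi$. Each has at most one free variable; in the notation $\theta[d]$, the element $d$ is ignored if $\theta$ is a sentence. For $d \in \Delta$, put
\[
\mathit{Rec}(d) = \{\theta \in \Theta \mid \Imf,s \models \theta[d] \text{ for infinitely many } s\}.
\]
As $\Theta$ is finite, there is a map $\rho \colon \Delta \to \Delta$ with finite range such that $\mathit{Rec}(\rho(d)) = \mathit{Rec}(d)$ for all $d$. Choose $m$ so large that $B_m$ contains the range of $\rho$ and, for all $d \in \Delta$ and $\theta \in \Theta$,
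\begin{equation}
\label{eq:rec}
\text{if } \Imf,s \models \theta[\rho(d)] \text{ for some } s > m, \text{ then } \theta \in \mathit{Rec}(\rho(d)).
\end{equation}
Define
\[
h_t(d) = \begin{cases} d, & \text{if } d \in B_{\max(t,m)}, \\ \rho(d), & \text{otherwise.} \end{cases}
\]

\begin{claim}
\label{cl:uniform}
For all $\theta \in \Theta$ and $t \in \mathbb{N}$, there is a number $M(\theta,t) > t$ such that, for every $d \in \Delta$ with $\Imf,t \models (\Diamond\theta)[h_t(d)]$, we have $\Imf,s \models \theta[h_s(d)]$ for some $s \in (t,M(\theta,t)]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:uniform}]
The range of $h_t$ is finite. So there is $M_0 > \max(t,m)$ such that every $d$ as in the claim has an $s \in (t,M_0]$ with $\Imf,s \models \theta[h_t(d)]$. If $h_s(d) = h_t(d)$, this $s$ is as required. Otherwise, $d \in B_{\max(s,m)} \setminus B_{\max(t,m)}$. It follows that $h_t(d) = \rho(d)$, $s > m$, and $d \in B_{M_0}$. By~\eqref{eq:rec}, $\theta \in \mathit{Rec}(\rho(d)) = \mathit{Rec}(d)$. Hence $\theta[d]$ holds at some instant $s_d > M_0$, and $h_{s_d}(d) = d$. Since $B_{M_0}$ is finite, we can let $M(\theta,t)$ be the maximum of $M_0$ and these numbers $s_d$.
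\end{proof}

For $n \geq m$, let $\Gmf_n$ be the strict relabelling given by $(0,h_0),\ldots,(n,h_n)$, with all maps restricted to $B_n$. For each subformula $\psi$ of $\varphi$ and each $t$, we find $N(\psi,t) \geq \max(t,m)$ such that, for all $n \geq N(\psi,t)$ and all $\bar c$ over $B_n$,
\[
\Imf,t \models \psi[h_t(\bar c)] \quad\text{implies}\quad \Gmf_n,t \models \psi[\bar c].
\]
For literals, $\top$ and $\bot$, take $\max(t,m)$. The cases of $\land$, $\lor$ and $\forall$ are as in Claim~\ref{cl:deadline}. For $\psi = \Diamond\theta$, take the maximum of $N(\theta,s)$ over $s \in (t,M(\theta,t)]$. Claim~\ref{cl:uniform} provides an $s$ in this interval with $\Imf,s \models \theta[h_s(\bar c)]$, and the inductive hypothesis gives $\Gmf_n,s \models \theta[\bar c]$.

For $n = N(\varphi,0)$, the trace $\Gmf_n$ therefore satisfies $\varphi$. It satisfies $\chi$ by Lemma~\ref{lem:relabel}.
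\end{proof}

\subsection{Separating Finite from Infinite Traces}
\label{sec:neg}

We now show that the two preceding lemmas cannot be extended to larger sets of operators.

\begin{lemma}
\label{lem:negative}
Each of $\{\forall,\exists,\DP\}$, $\{\forall,\UntilP\}$ and $\{\forall,\Next,\DP\}$ has a separating pair of one-variable sentences. The set $\{\forall,\Diamond\}$ has a separating pair of two-variable sentences. All these sentences are constant-free and use only unary predicates.
\end{lemma}
\begin{proof}
Operators that are definable by~\eqref{eq:defs} and its dual are used as abbreviations. One infinite trace $\Imf$ serves for all four pairs. It has domain $\mathbb{N}$, and
\[
P^{\mathcal{I}_t} = \{d \mid d < t\}, \qquad
Q^{\mathcal{I}_t} = \{t\}, \qquad
S^{\mathcal{I}_t} = \{t+1\}, \qquad
T^{\mathcal{I}_t} = \begin{cases} \mathbb{N}, & t \text{ even}, \\ \emptyset, & t \text{ odd}. \end{cases}
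\]
Each auxiliary sentence $\kappa_j$ below holds at every instant of $\Imf$, and $\Imf$ satisfies each $\varphi_j \land \chi_j$, as can be read off these definitions. We show that no finite trace satisfies $\varphi_j \land \chi_j$.
\begin{itemize}
\item $O = \{\forall,\exists,\DP\}$. Let
\[
\varphi_1 = \forall x\,\DP P(x), \qquad
\chi_1 = \BP \exists x\,\lnot P(x) \land \BP \forall x \big(\lnot P(x) \lor \BP P(x)\big).
\]
In a finite trace satisfying both, every element enters $P$ and stays there. So all elements are in $P$ at the last instant, against the first conjunct of $\chi_1$.

\item $O = \{\forall,\UntilP\}$. Let
\begin{gather*}
\kappa_2 = \forall x \Big(\lnot P(x) \lor \big[ \big(P(x) \UntilP (P(x) \land T(x))\big) \land \big(P(x) \UntilP (P(x) \land \lnot T(x))\big) \big]\Big), \\
\varphi_2 = \forall x \big(\kappa_2 \UntilP P(x)\big), \qquad
\chi_2 = \BP \exists x\,\lnot P(x).
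\end{gather*}
Suppose that $\kappa_2$ and $P(d)$ hold at $t$. One of the two until formulas is not fulfilled for $d$ at $t$ itself, so $P(d)$ holds at $t+1$. Now consider a finite trace satisfying $\varphi_2$. Each element $d$ has an instant $t_d$ such that $P(d)$ holds at $t_d$ and $\kappa_2$ holds on $[0,t_d)$. Let $t^*$ be the largest of these instants. Then $\kappa_2$ holds on $[0,t^*)$, so every element is in $P$ at $t^*$. Thus $\chi_2$ fails.

\item $O = \{\forall,\Next,\DP\}$. Let
\begin{gather*}
\kappa_3 = \forall x \Big(\big(\lnot P(x) \land \lnot Q(x)\big) \lor \Next\big(P(x) \land \lnot Q(x)\big)\Big), \\
\varphi_3 = \forall x\,\DP \big(Q(x) \land \kappa_3\big), \qquad
\chi_3 = \BP \exists x \big(Q(x) \land \Wnext\BP\lnot Q(x)\big).
\end{gather*}
Take any trace satisfying $\varphi_3 \land \chi_3$. We show by induction that each of its instants $t$ satisfies $\kappa_3$ and has a successor. By $\chi_3$, some $d$ is in $Q$ at $t$ and at no later instant. Suppose that $d$ is also in $Q$ at some $s < t$. Since $\kappa_3$ holds on $[s,t)$, we get $P(d) \land \lnot Q(d)$ at each of $s+1,\ldots,t$, a contradiction. So $t$ is the only instant at which $Q(d)$ holds, and $\varphi_3$ forces $\kappa_3$ to hold at $t$. Applied to $d$, the sentence $\kappa_3$ shows that $t$ has a successor. Hence the trace is infinite.

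\item $O = \{\forall,\Diamond\}$. We simulate $\Next$ with a second variable. Let
\begin{gather*}
\kappa_4 = \forall x \Big(\big(\lnot P(x) \land \lnot Q(x)\big) \lor \forall y \big[\lnot S(y) \lor \Diamond\big(Q(y) \land P(x) \land \lnot Q(x)\big)\big]\Big), \\
\varphi_4 = \forall x\,\DP \big(Q(x) \land \kappa_4\big), \\
\chi_4 = \BP \exists x \big(Q(x) \land \Box\lnot Q(x)\big) \land \BP \exists y \big(S(y) \land \Box\Box\lnot Q(y)\big).
\end{gather*}
In a trace satisfying $\chi_4$, each instant $t$ has an element $e$ that is in $S$ at $t$ and outside $Q$ from $t+2$ on. With $e$ as the value of $y$, the diamond in $\kappa_4$, evaluated at $t$, can only be fulfilled at $t+1$. So $\kappa_4$ implies $\kappa_3$ at every instant of such a trace. Moreover, the first conjunct of $\chi_4$ is equivalent to $\chi_3$. Thus $\varphi_4 \land \chi_4$ implies $\varphi_3 \land \chi_3$. \qedhere
\end{itemize}
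\end{proof}

We can now assemble the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Point 1.} Suppose that $O$ has no strict operator, and let $\varphi,\psi \in \Lang(O)$ with $\varphi \equiv_i \psi$. The two formulas agree on $\Fmf^{\omega}$ for every finite trace $\Fmf$. By Proposition~\ref{prop:known}(2), they agree on $\Fmf$. If instead $O$ has a strict operator, then $O$ or $O^{d}$ defines $\Next$ or $\Diamond$. Both $\Next\top$ and $\Diamond\top$ are equivalent to $\top$ on infinite traces, and both fail on traces with one instant.

\emph{Points 2 and 3, sufficiency.} By duality, it is enough to treat the listed sets. The set $\{\exists,\Next\} \cup \mathsf{E}$ is covered by~\eqref{eq:defs} and Proposition~\ref{prop:known}(1). Next, consider $\Lang(\exists,\forall,\Next,\Wnext)$. By induction on formulas, one with at most $k-t$ nested temporal operators has the same truth value at instant $t \leq k$ in an infinite trace and in its restriction to $[0,k]$. So two formulas that disagree on an infinite trace disagree on a finite one. Finally, Lemmas~\ref{lem:pairs} and~\ref{lem:reflexive} cover $\Lang(\forall,\DP)$, and Lemmas~\ref{lem:pairs} and~\ref{lem:monodic} cover $\Lmon(\forall,\DP,\Diamond)$.

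\emph{Points 2 and 3, necessity.} Suppose that neither $O$ nor $O^{d}$ is included in a listed set. As $O \not\subseteq \{\exists,\forall,\Next,\Wnext\}$, it meets $\mathsf{E} \cup \mathsf{E}^{d}$. By duality we assume that it meets $\mathsf{E}$, so that $\DP$ is definable.
\begin{itemize}
\item If $O$ meets $\mathsf{E}^{d}$, take a $0$-ary predicate $p$. The formula $\BP\DP p \land \BP\DP\lnot p$ is equivalent to $\bot$ on finite traces, but not on infinite ones.
\item If $\Wnext \in O$, then $\DP\Wnext\bot$ is equivalent to $\top$ on finite traces, but not on infinite ones.
\item Otherwise $O \subseteq \{\exists,\forall,\Next\} \cup \mathsf{E}$. Since $O$ is not included in the first listed set, $\forall \in O$. If $O$ contains $\exists$, $\UntilP$, $\Next$ or $\Until$, then it defines all operators in one of the first three sets of Lemma~\ref{lem:negative}. This gives a one-variable, hence monodic, separating pair, and Lemma~\ref{lem:pairs} applies. If it contains none of them, then $O \subseteq \{\forall,\DP,\Diamond\}$. This is excluded in Point~3. In Point~2 it forces $\Diamond \in O$, and the fourth pair of Lemma~\ref{lem:negative} applies.
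\end{itemize}
All the formulas used have the form stated in the theorem.
\end{proof}

\section{Complexity of Temporal Description Logics with Global CIs}
\label{sec:dl}

The distinction between strict and reflexive operators also determines the complexity of temporal $\ALC$ with global CIs. We first prove a lower bound for strict operators, and then an upper bound for reflexive ones.

Let $O$ be a set of temporal operators. The \emph{concepts} of $T_O\ALC$ are built from concept names by $\lnot$, $\sqcap$, $\exists R.C$ for role names $R$, and the operators in $O$. We use $\top$, $\bot$, $\sqcup$ and $\forall R.C$ as abbreviations. Concept and role names are unary and binary predicates, whose extensions may vary over time. A concept is read as a formula with one free variable in the usual way. A \emph{$T_O\ALC$ formula with global CIs} has the form
\[
\BP\mathcal{T} \land \psi,
\]
where $\mathcal{T}$ is a conjunction of CIs $C \sqsubseteq D$, and $\psi$ is built from assertions $A(a)$ and $R(a,b)$ by Boolean connectives and the operators in $O$. The leading $\BP$ is present for every $O$; it requires the CIs to hold at all instants. For $O = \{\Until\}$, this is the fragment whose complexity on finite traces is left open in~\cite[Section~5.4]{AMO22}.

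\subsection{Strict Operators}

On a finite trace, all elements reach the last instant together. We use this to synchronise the branches of a backward check of a computation.

\begin{proposition}
\label{prop:hard}
If $O$ contains a strict operator, then satisfiability of $T_O\ALC$ formulas with global CIs on finite traces is \ExpSpace-hard, even with one role name and with $\psi$ a single assertion.
\end{proposition}
\begin{proof}
Since negation is available, $O$ defines $\Next$ or $\Diamond$. Denote that operator by $\blacklozenge$ and its dual by $\blacksquare$.

Fix a deterministic one-tape Turing machine that decides an \ExpSpace-complete language in exponential space. On input $w$, its head stays within the cells $0,\ldots,2^n-1$, where $n \geq 2$ is polynomial in $|w|$ and $2^n > |w|$. We assume that it accepts by entering a designated state while scanning a blank in cell $0$, and that halting configurations repeat forever. Let $\Gamma$ consist of the tape symbols and the pairs of a state and a tape symbol. Write the configuration after $j$ steps as a map $c_j \colon \mathbb{Z}_{2^n} \to \Gamma$. There is a function $\delta \colon \Gamma^3 \to \Gamma$ with
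\[
c_{j+1}(i) = \delta\big(c_j(i-1),c_j(i),c_j(i+1)\big).
\]
Reading cell numbers modulo $2^n$ is harmless, as the head never crosses either end. There is also a symbol $\mathit{acc} \in \Gamma$ such that $w$ is accepted iff $c_l(0) = \mathit{acc}$ for some $l$.

The concept names $X_0,\ldots,X_{n-1}$ encode in binary the \emph{address} of an element at an instant, with $X_0$ the least significant bit. We need two families of Boolean combinations of these names, all of polynomial size.
\begin{itemize}
\item For $\gamma \in \Gamma$, the concept $\mathit{Init}_\gamma$ holds at address $i$ iff $c_0(i) = \gamma$. It is obtained by listing the at most $|w|+1$ cells on which $c_0$ is not blank.
\item For $e \in \{-1,0,1\}$ and $k < n$, the concept $Y_{e,k}$ holds at address $i$ iff bit $k$ of $i+e$ is $1$. Thus $Y_{0,k} = X_k$, while $Y_{1,k}$ and $Y_{-1,k}$ are the exclusive disjunctions of $X_k$ with $\bigsqcap_{j<k} X_j$ and with $\bigsqcap_{j<k} \lnot X_j$, respectively.
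\end{itemize}
With further concept names $A_\gamma$, $H_\gamma$, $D_e$ and $Z$, let $\mathcal{T}$ consist of the following CIs, for all $k$, $e$ and $\gamma$:
\begin{gather}
X_k \sqsubseteq \blacksquare X_k, \qquad \lnot X_k \sqsubseteq \blacksquare\lnot X_k, \label{ci:rigid} \\
Y_{e,k} \sqsubseteq \forall R.(\lnot D_e \sqcup X_k), \qquad \lnot Y_{e,k} \sqsubseteq \forall R.(\lnot D_e \sqcup \lnot X_k), \label{ci:addr} \\
H_\gamma \sqsubseteq \blacklozenge A_\gamma \sqcap \blacksquare\blacksquare\lnot A_\gamma, \label{ci:next} \\
A_\gamma \sqcap \blacksquare\bot \sqsubseteq \mathit{Init}_\gamma, \label{ci:init} \\
A_\gamma \sqcap \blacklozenge\top \sqsubseteq \bigsqcup_{\delta(\alpha_{-1},\alpha_0,\alpha_1) = \gamma}\ \ \bigsqcap_{e \in \{-1,0,1\}} \exists R.(D_e \sqcap H_{\alpha_e}), \label{ci:step} \\
Z \sqsubseteq A_{\mathit{acc}} \sqcap \lnot X_0 \sqcap \dots \sqcap \lnot X_{n-1}. \label{ci:start}
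\end{gather}
Under either reading of $\blacklozenge$, CI~\eqref{ci:next} ensures that an element in $H_\gamma$ at $t$ is in $A_\gamma$ at $t+1$. We show that $\BP\mathcal{T} \land Z(a)$ is satisfied in a finite trace iff $w$ is accepted.

$(\Rightarrow)$ Take such a trace, with last instant $l$. We prove by downward induction on $t$ that, if an element is in $A_\gamma$ and has address $i$ at $t$, then $c_{l-t}(i) = \gamma$. For $t = l$, this is~\eqref{ci:init}. For $t < l$, CI~\eqref{ci:step} gives symbols with $\delta(\alpha_{-1},\alpha_0,\alpha_1) = \gamma$, and $R$-successors $d_e$ in $D_e \sqcap H_{\alpha_e}$ at $t$. By~\eqref{ci:addr}, $d_e$ has address $i+e$ at $t$. By~\eqref{ci:rigid} and~\eqref{ci:next}, at $t+1$ it has the same address and is in $A_{\alpha_e}$. The inductive hypothesis gives $c_{l-t-1}(i+e) = \alpha_e$ for each $e$, and so $c_{l-t}(i) = \gamma$. Applying this to $a$ at instant $0$ and using~\eqref{ci:start}, we obtain $c_l(0) = \mathit{acc}$.

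$(\Leftarrow)$ Let $c_l(0) = \mathit{acc}$. Define a trace with instants $[0,l]$ and domain $\mathbb{Z}_{2^n} \times [0,l] \times \{-1,0,1\}$ as follows.
\begin{itemize}
\item At all instants, $(i,j,e)$ has address $i$, and it is in $D_{e'}$ iff $e' = e$.
\item At instant $t$, it is in $A_\gamma$ iff $\gamma = c_j(i)$ and $t = l-j$. It is in $H_\gamma$ iff $\gamma = c_j(i)$ and $t = l-j-1$.
\item At all instants, its $R$-successors are the three elements $(i+e',j-1,e')$ with $e' \in \{-1,0,1\}$ if $j > 0$. It has none if $j = 0$.
\item The name $a$ denotes $(0,l,0)$, and $Z$ holds only of this element, and only at instant $0$.
\end{itemize}
CIs~\eqref{ci:rigid}--\eqref{ci:next} and~\eqref{ci:start} hold by construction. An element in $A_\gamma$ at the last instant has $j = 0$, which gives~\eqref{ci:init}. An element in $A_\gamma$ at an earlier instant has $j > 0$, and it satisfies the disjunct of~\eqref{ci:step} with $\alpha_{e'} = c_{j-1}(i+e')$.
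\end{proof}

\subsection{Reflexive Operators}

Without strict operators, the set of types that can occur $j$ instants before the end grows with $j$. It therefore stabilises after exponentially many steps.

\begin{proposition}
\label{prop:easy}
If all operators in $O$ are reflexive, then satisfiability of $T_O\ALC$ formulas with global CIs on finite traces is in \ExpTime.
\end{proposition}
\begin{proof}
We may assume that the input is $\BP(\top \sqsubseteq C_{\mathcal{T}}) \land \psi$, and that $\UntilP$ is the only temporal operator in $C_{\mathcal{T}}$ and $\psi$. Let $\mathsf{cl}^{c}$ consist of the subconcepts of $C_{\mathcal{T}}$ and the concept names in $\psi$, and let $\mathsf{cl}^{f}$ consist of the subformulas of $\psi$. A \emph{concept type} is a subset $p$ of $\mathsf{cl}^{c}$ containing $C_{\mathcal{T}}$, and a \emph{formula type} is a subset $p$ of $\mathsf{cl}^{f}$, subject to the following conditions on the members of the respective closure:
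\begin{itemize}
\item $\lnot\alpha \in p$ iff $\alpha \notin p$, and a conjunction is in $p$ iff both conjuncts are;
\item if $\beta \in p$, then $\alpha \UntilP \beta \in p$;
\item if $\alpha \UntilP \beta \in p$, then $\alpha \in p$ or $\beta \in p$.
\end{itemize}
A type $p$ is \emph{final} if $\alpha \UntilP \beta \in p$ always implies $\beta \in p$. For types of the same kind, write $p \to p'$ if, for every $\alpha \UntilP \beta$ in the closure,
\[
\alpha \UntilP \beta \in p \quad\text{iff}\quad \beta \in p, \text{ or } \big(\alpha \in p \text{ and } \alpha \UntilP \beta \in p'\big).
\]
By the conditions on types, $p \to p$ holds for every $p$.

A pair $(p,p')$ of concept types is \emph{$R$-compatible} if $C \in p'$ implies $\exists R.C \in p$, for all $\exists R.C \in \mathsf{cl}^{c}$. A set $V$ of concept types is \emph{saturated} if, whenever $\exists R.C \in p \in V$, there is $p' \in V$ such that $C \in p'$ and $(p,p')$ is $R$-compatible. Unions of saturated sets are saturated. So each $V$ has a greatest saturated subset $\mathsf{sat}(V)$, which is computed by repeatedly deleting types that lack a required $p'$. Put
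\[
V_0 = \mathsf{sat}(\{p \mid p \text{ is final}\}), \qquad
V_{j+1} = \mathsf{sat}(\{p \mid p \to p' \text{ for some } p' \in V_j\}),
\]
where $p$ ranges over concept types. As $V_j$ is saturated and $\to$ is reflexive, $V_j \subseteq V_{j+1}$. Let $K$ be the number of concept types. Since $V_{j+1}$ depends only on $V_j$, we have $V_j = V_K$ for all $j \geq K$.

A \emph{snapshot} consists of a formula type $u$ and a concept type $p_a$ for each individual name $a$ in $\psi$, such that:
\begin{itemize}
\item $A(a) \in u$ iff $A \in p_a$, for all $A(a) \in \mathsf{cl}^{f}$;
\item if $R(a,b) \in u$, then $(p_a,p_b)$ is $R$-compatible.
\end{itemize}
Finality and $\to$ extend to snapshots componentwise.

\begin{claim}
\label{cl:snap}
The input is satisfied in a trace with instants $[0,l]$ iff there are snapshots $\sigma_0 \to \dots \to \sigma_l$ such that the formula type of $\sigma_0$ contains $\psi$, the snapshot $\sigma_l$ is final, and the concept types of each $\sigma_t$ belong to $V_{l-t}$.
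\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:snap}]
$(\Rightarrow)$ The concept types realised at an instant form a saturated set. The types of an element at consecutive instants are related by $\to$, and its type at $l$ is final. By downward induction, all concept types realised at $t$ lie in $V_{l-t}$. Let $\sigma_t$ consist of the formulas in $\mathsf{cl}^{f}$ true at $t$ and the types of the named elements at $t$.

$(\Leftarrow)$ A \emph{run} is a sequence $p_0 \to \dots \to p_l$ with $p_t \in V_{l-t}$ for all $t$. Every $p \in V_{l-t}$ occurs at position $t$ of some run. Indeed, we can repeat $p$ at the earlier positions, since the sets $V_j$ increase, and we can continue to later positions by the definition of $V_{j+1}$.

Take as domain the disjoint union of the set of runs and the set of individual names in $\psi$, each name denoting itself. The type of a run at $t$ is its entry $p_t$, and the type of a name at $t$ is given by $\sigma_t$. At instant $t$, put an element in $A$ iff its type contains $A$. Put a pair $(a,b)$ of names in $R$ iff $R(a,b)$ is in the formula type of $\sigma_t$. Put any other pair in $R$ iff its pair of types is $R$-compatible.

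By induction on $C \in \mathsf{cl}^{c}$, an element is in $C$ at $t$ iff its type at $t$ contains $C$. The atomic and Boolean cases are immediate. If the type contains $\exists R.C$, then saturation of $V_{l-t}$ provides a run that is a suitable $R$-successor. The converse holds because all pairs in $R$ have $R$-compatible types. The case of $\UntilP$ follows by downward induction on $t$, from finality at $l$ and the definition of $\to$. Hence $\top \sqsubseteq C_{\mathcal{T}}$ holds at all instants.

An assertion in $\mathsf{cl}^{f}$ holds at $t$ iff it is in the formula type of $\sigma_t$. The same induction extends this to all of $\mathsf{cl}^{f}$, so $\psi$ holds at instant $0$.
\end{proof}

Consider the graph whose vertices are the pairs $(\sigma,j)$, where $0 \leq j \leq K$ and $\sigma$ is a snapshot with concept types in $V_j$. It has an edge from a vertex $(\sigma',j)$ to a vertex $(\sigma,\min(j+1,K))$ whenever $\sigma \to \sigma'$. By Claim~\ref{cl:snap}, the input is satisfiable on finite traces iff a vertex whose formula type contains $\psi$ is reachable from a vertex $(\sigma,0)$ with $\sigma$ final. There are exponentially many types and snapshots. So the sets $V_0,\ldots,V_K$, the graph, and reachability in it are computable in exponential time.
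\end{proof}

Satisfiability of arbitrary $T_{\{\Until\}}\ALC$ formulas on finite traces is in \ExpSpace~\cite[Section~5.4]{AMO22}. This covers every $O$: the other operators are eliminated by~\eqref{eq:defs} and duality, with a polynomial increase in size once their arguments are abbreviated by fresh names. Moreover, satisfiability with CIs is \ExpTime-hard already for non-temporal $\ALC$~\cite{Sch91}. Together with Propositions~\ref{prop:hard} and~\ref{prop:easy}, these facts give the following dichotomy.

\begin{theorem}
\label{thm:dl}
Satisfiability of $T_O\ALC$ formulas with global CIs on finite traces is \ExpSpace-complete if $O$ contains a strict operator, and \ExpTime-complete otherwise.
\end{theorem}

\section{Conclusion}
\label{sec:conc}

We have determined exactly which sets of quantifiers and standard future temporal operators allow equivalences to be transferred between finite and infinite traces, for arbitrary and for monodic formulas. The conjecture of Artale, Mazzullo and Ozaki fails already with one variable and one unary predicate. It holds for $\Lang(\forall,\DP)$ and $\Lang(\exists,\BP)$, and no further operator can be added to either. We have also shown that, in the presence of a strict operator, temporal $\ALC$ with global CIs is \ExpSpace-complete on finite traces, whereas it is \ExpTime-complete on infinite ones.

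Some questions remain. The proof of Lemma~\ref{lem:reflexive} gives no computable bound on the size of the finite model. Such a bound would make equivalence decidable for $\Lang(\forall,\DP)$, which is not a monodic fragment. Also, relabellings rely on the absence of equality and of past operators, and we do not know the corresponding classifications when these are added.

\end{document}
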